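\documentclass[12pt]{amsart}
\usepackage{amssymb,array,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\gt}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\es}{\mathfrak s}
\newcommand{\te}{\mathfrak t}
\newcommand{\ah}{\mathfrak a}
\newcommand{\bbk}{\Bbbk}
\newcommand{\BK}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\GR}[2]{\mathsf{#1}_{#2}}
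\newcommand{\bo}{\mathbf}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Hilbert's fourteenth problem for the symmetric invariants of semi-direct products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\es=\g\ltimes V$, where $\g$ is a reductive Lie algebra and $V$ is a $\g$-module. We show that the algebra of symmetric invariants of $\es$, and hence the centre of its enveloping algebra, need not be finitely generated, even if $\g$ is semisimple. On the other hand, we prove finite generation for every $V$ if $\g$ is simple and not of type $\mathsf A$, and for all $\Z_2$-contractions. For the four exceptional contractions and for $\GR E7\ltimes\bbk^{56}$, the symmetric invariants are identified with classical algebras of covariants of binary forms.
\end{abstract}
\maketitle

\section*{Introduction}

\noindent
The field $\bbk$ is algebraically closed and of characteristic zero. If $\es$ is the Lie algebra of a connected algebraic group $S$, then $\cZ(\es)=\bbk[\es^*]^S$ denotes its algebra of symmetric invariants. By Duflo's theorem~\cite{Du}, it is isomorphic to the centre of the enveloping algebra of $\es$. For a reductive $\es$, it is a polynomial ring. At the other extreme, Nagata's counterexample to Hilbert's fourteenth problem~\cite{Na} gives a nilpotent $\es$ for which it is not finitely generated \cite[4.9.20]{Di}.

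The semi-direct products $\es=\g\ltimes V$, with $\g$ reductive and $V$ an Abelian ideal, have been studied as a class in which much of the reductive theory should survive. Panyushev and Yakimova determined all $V$ with polynomial $\cZ(\es)$ for the exceptional simple algebras~\cite{PY1} and for the orthogonal and symplectic ones~\cite{PY2}. Some cases in type $\mathsf A$ are treated in~\cite{Y3}. For the $\Z_2$-contractions of simple Lie algebras, $\cZ(\es)$ is a polynomial ring with exactly four exceptions \cite{P,Y1,Y2}. These results do not say what the algebra is when it is not free. To our knowledge, even the following basic question has remained open:

{\sl Is $\cZ(\g\ltimes V)$ finitely generated for every reductive $\g$ and every $\g$-module $V$?}

We show that it is not. A counterexample with a semisimple $\g$ is
\begin{equation}\label{eq:ex}
\es=(\gt{so}_8\oplus\gt{sl}_8\oplus\gt{sl}_8)\ltimes(\bo 8\otimes\bbk^8\oplus\bo 8'\otimes\bbk^8),\tag{$*$}
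\end{equation}
where $\bo 8$ and $\bo 8'$ are the vector and a half-spin representation of $\gt{so}_8$. Here $\es$ is perfect, $\bbk[V^*]^\g$ is a polynomial ring in two variables, and a generic stabiliser is $\gt{so}_8$. If $\g$ is allowed a centre, then finite generation fails even for groups of Euclidean motions. Moreover, $\cZ(\es)$ can be the Cox ring of a projective space blown up along any rational arrangement of subspaces, for instance that of $\overline M_{0,n}$.

In the range of \cite{PY1,PY2}, however, the answer is affirmative. If $\g$ is simple and not of type $\mathsf A$, then $\cZ(\g\ltimes V)$ is finitely generated for {\bf all} $V$. The same holds for {\bf all} $\Z_2$-contractions. In the exceptional cases we find the algebra itself. For example, $\cZ(\GR F4\ltimes\bbk^{26})$ is the algebra of joint covariants of a binary quadratic and a binary cubic. We do not settle the question for the simple algebras of type $\mathsf A$.

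The method is to determine the exact condition that a divisor in $V^*$ imposes on a rational invariant. This refines the divisor-by-divisor test for polynomiality in \cite[Lemma~3.5]{Y2}. The use of Cremona transformations to disprove finite generation, and the link with Cox rings, go back to Nagata and Mukai~\cite{Mu}; see also~\cite{To}.

The main result, Theorem~\ref{thm:main}, is stated in Section~\ref{sect:prelim}. The counterexamples occupy Section~\ref{sect:neg}. Section~\ref{sect:div} contains the local tools, which are applied to the orthogonal algebras in Section~\ref{sect:so} and to the exceptional cases in Section~\ref{sect:exc}.

{\sl\underline{Notation}.} The group $G$ is connected and reductive, $\g=\mathrm{Lie}\,G$, $X=V^*$, $A=\bbk[X]^G$, and $\cZ=\cZ(\g\ltimes V)$. Simple modules are denoted by their dimensions in bold type. An open subset is {\it big} if its complement contains no divisors.

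\section{Preliminaries on the symmetric invariants of semi-direct products}\label{sect:prelim}

\noindent
The $\exp(V)$-orbit of $(\xi,x)\in\g^*\oplus X$ is $(\xi+\mathrm{Ann}\,\g_x,x)$. Hence $\cZ$ consists of the $G$-invariant polynomials $F$ on $\g^*\oplus X$ such that
\begin{equation}\label{eq:def}
F(\xi,x)\ \text{ depends only on }\xi|_{\g_x}\text{ for generic }x\in X.
\end{equation}
It is graded by the degree in $\xi$, and its component of degree zero is $A$.

\begin{lm}[{cf. \cite[Section~2]{Y3}}]\label{lm:ind1}
If $G$ is semisimple and a generic stabiliser for $(G,X)$ has index at most one, then $\cZ$ is generated over $A$ by at most one element.
\end{lm}
\begin{proof}
The group $G\ltimes\exp(V)$ has no non-trivial characters, so the irreducible factors of an invariant are invariants. Let $F,F'$ be irreducible invariants that are homogeneous in $\xi$ of degrees $d,d'>0$. By the Ra\"is formula~\cite{Ra}, $\cZ$ has transcendence degree at most one over $A$. Thus $F^{d'}/F'^{\,d}$ is algebraic over $A$ and therefore lies in $\bbk(X)$. This forces $F'\in\bbk F$.
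\end{proof}

Let $H$ be a connected reductive group with Cartan subalgebra $\te$ and Weyl group $W$. Set $I=\bbk[\h^*]^H=\bbk[\te^*]^W$. For a cone $M\subset\h^*$ and $f\in I$, let $\deg_Mf$ be the largest degree in $t$ of $f(\zeta+t\mu)$ with $\zeta\in\h^*$, $\mu\in M$. For a subspace $\ah\subset\te^*$, define $\deg_\ah f$ in the same way, but with $\zeta\in\te^*$. If $f$ is homogeneous, then $\deg_\ah f=\deg f-\mult_\ah f$, where $\mult_\ah f$ is the multiplicity of $f|_{\te^*}$ along $\ah$.

\begin{lm}\label{lm:deg}
If $\overline{H{\cdot}M}=\overline{H{\cdot}\ah}$, then $\deg_Mf=\deg_\ah f$ for all $f\in I$.
\end{lm}
\begin{proof}
We may assume that $f$ is homogeneous. Multiplicity is semicontinuous and $H$-invariant. So it suffices to show that $f$ and $f|_{\te^*}$ have the same multiplicity at any $a\in\te^*$. The map $H\times\h_a^*\to\h^*$ is smooth at $(1,a)$, hence we can replace $\h^*$ by $\h^*_a$. The Taylor components of $f|_{\h^*_a}$ at $a$ are $H_a$-invariant, and such invariants restrict injectively to $\te^*$.
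\end{proof}

For subspaces $\ah_1,\dots,\ah_n\subset\te^*$, consider the multi-Rees algebra
\[
\cR(\ah_1,\dots,\ah_n)=\bigoplus_{a_1,\dots,a_n\ge0}\{f\in I\mid \deg_{\ah_j}f\le a_j\ \ \forall j\}\,x_1^{a_1}\cdots x_n^{a_n}\subset I[x_1,\dots,x_n].
\]
Let $\Cov(d_1,\dots,d_r)$ be the algebra of translation-invariant polynomials in the coefficients of $r$ univariate polynomials of degrees at most $d_1,\dots,d_r$. This is the algebra of joint covariants of binary forms of these degrees, and it is finitely generated~\cite{GY}.

\begin{ex}\label{ex:sl}
For $\h=\gt{sl}_m$, the algebra $I$ consists of the translation-invariant symmetric polynomials in $z_1,\dots,z_m$. Here $\deg_{\bbk\varpi_1}f$ is the degree of $f$ in $z_1$, which equals its total degree in the elementary symmetric functions. Therefore $\cR(\bbk\varpi_1)\simeq\Cov(m)$.

For $\h=\gt{sl}_4$, the $W$-orbits of the lines $\bbk\varpi_1$ and $\bbk\varpi_2$ give seven points of $\mathbb P(\te^*)=\mathbb P^2$. The blow-up at these points has a big anticanonical class, so its Cox ring is finitely generated~\cite{TVV}. Passing to the invariants of a torus and of $W$, we see that $\cR(\bbk\varpi_1,\bbk\varpi_2)$ is finitely generated.
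\end{ex}

\subsection{Tables and the main theorem}

\begin{thm}\label{thm:main}
\leavevmode
\begin{itemize}
\item[\sf(i)] For the Lie algebra \eqref{eq:ex}, the algebra $\cZ(\es)$ is not finitely generated.
\item[\sf(ii)] If $\g$ is simple and not of type $\mathsf A$, then $\cZ(\g\ltimes V)$ is finitely generated for every finite-dimensional $\g$-module $V$.
\item[\sf(iii)] If $\es$ is a $\Z_2$-contraction of a reductive Lie algebra, then $\cZ(\es)$ is finitely generated.
\end{itemize}
In the exceptional cases where $\cZ$ is not free, it is given by Table~\ref{table2}.
\end{thm}

\begin{table}[ht]
\caption{The non-free cases for the orthogonal algebras}\label{table1}
\begin{tabular}{c>{$}c<{$}>{$}c<{$}>{$}c<{$}cc}
No. & G & X=X_1\oplus X_2 & \h & $(H_1,X_2)$ & $(H_2,X_1)$\\ \hline\hline
1&\Spin_7&\bo7\oplus\bo8&\gt{sl}_3&$(\SL_4,\bo4+\bo4^*)$&$(\GR G2,\bo7)$\\
2&\Spin_8&2{\cdot}\bo8\oplus\bo8'&\gt{sl}_3&$(\SL_4,\bo4+\bo4^*)$&$(\Spin_7,2{\cdot}\bo8)$\\
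3&\Spin_9&\bo{16}\oplus\bo{16}&\gt{sl}_3&item 1&item 1\\
4&\Spin_{10}&\bo{10}\oplus2{\cdot}\bo{16}&\gt{sl}_3&item 3&$(\GR G2,\bo7)$\\
5&\Spin_{10}&\bo{10}\oplus(\bo{16}+\bo{16}^*)&\gt{sl}_3&item 3&$(\SL_4,\bo4+\bo4^*)$\\
6&\Spin_{11}&2{\cdot}\bo{11}\oplus\bo{32}&\gt{sl}_3&item 3&$(\SL_5,2(\bo5+\bo5^*))$\\
7&\Spin_{12}&3{\cdot}\bo{12}\oplus\bo{32}&\gt{sl}_3&item 3&$(\SL_6,3(\bo6+\bo6^*))$\\ \hline
8&\Spin_{10}&\bo{16}+\bo{16}^*&\gt{sl}_4&&\\
9&\Spin_{11}&\bo{11}\oplus\bo{32}&\gt{sl}_4&item 8&$(\SL_5,\bo5+\bo5^*)$\\
10&\Spin_{12}&2{\cdot}\bo{12}\oplus\bo{32}&\gt{sl}_4&item 8&$(\SL_6,2(\bo6+\bo6^*))$\\ \hline
11&\Spin_{12}&\bo{12}\oplus\bo{32}&\gt{sl}_5&&$(\SL_6,\bo6+\bo6^*)$\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The non-free exceptional cases}\label{table2}
\begin{tabular}{c>{$}c<{$}>{$}c<{$}>{$}c<{$}>{$}c<{$}>{$}c<{$}}
No. & G & X & \h & \cZ & \text{contraction of}\\ \hline\hline
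12&\GR F4&\bo{26}&\gt{so}_8&\Cov(2,3)&\GR E6\\
13&\GR E6{\cdot}T_1&\bo{27}+\bo{27}^*&\gt{so}_8&\Cov(2,3)\otimes\bbk[\mathbb A^1]&\GR E7\\
14&\GR E7{\cdot}\SL_2&\bo{56}\otimes\bo2&\gt{so}_8&\Cov(2,3)\otimes\bbk[\mathbb A^2]&\GR E8\\
15&\GR E6&\bo{27}+\bo{27}^*&\gt{so}_8&\Cov(2,3)\otimes_{\bbk[s,t]}A&\\
16&\GR E7&2{\cdot}\bo{56}&\gt{so}_8&\Cov(2,3)\otimes_{\bbk[s,t]}A&\\
17&\GR E6&2{\cdot}\bo{27}&\gt{so}_8&\bbk[\text{ternary cubics}]^{\mathbb G_a^2}&\\ \hline
18&\Spin_{10}{\cdot}T_1&\bo{16}+\bo{16}^*&\gt{gl}_4&\Cov(1,1,2)&\GR E6\\
19&\GR E7&\bo{56}&\gt e_6&\Cov(2,4)&\\ \hline
\end{tabular}
\end{table}

{\it\bfseries Explanations to the tables.} The column $\h$ gives a generic stabiliser. In Table~\ref{table1}, $H_i$ is a generic isotropy group for $X_i$, and trivial summands are omitted from the last two columns. In Table~\ref{table2}, $s$ and $t$ are the leading coefficients of the quadratic and the cubic. The algebras $\Cov(1,1,2)$, $\Cov(2,3)$, $\Cov(2,4)$ have $10$, $15$, $18$ generators~\cite{GY}.

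Parts {\sf(ii)} and {\sf(iii)} reduce to the tables as follows. We may discard trivial summands of $V$ and twist $V$ by automorphisms of $\g$. By Lemma~\ref{lm:ind1} and \cite{Ta}, we may also assume that a generic stabiliser has index at least two and $V\ne\g$. Elashvili's classification~\cite{El} shows that every such $V$ occurs in the tables of \cite{PY1} or \cite{PY2}. By the main theorems of these papers, $\cZ$ is then a polynomial ring, except for items 1--12, 15--17, and 19. For an indecomposable symmetric pair, the $\Z_2$-contraction has a polynomial $\cZ$, except for items 12--14 and 18 \cite{P,Y1,Y2}.

\section{The negative cases}\label{sect:neg}

\noindent
Let $H$ be a connected reductive group and $\rho_j\colon H\to\SL(W_j)$, $1\le j\le n$, its representations. Set
\[
G=H\times\prod_j\SL(W_j),\qquad X=\bigoplus_j\mathrm{End}(W_j),\qquad (h,g)\cdot y_j=g_jy_j\rho_j(h)^{-1}.
\]
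Then $A=\bbk[x_1,\dots,x_n]$ with $x_j=\det y_j$. Let $M_j\subset\h^*$ be the cone of the linear forms $\eta\mapsto\phi(\eta w)$, where $w\in W_j$, $\phi\in W_j^*$, and $\phi(w)=0$.

\begin{thm}\label{thm:det}
For this pair, $\cZ\simeq\bigoplus_{a_1,\dots,a_n\ge0}\{f\in I\mid\deg_{M_j}f\le a_j\ \ \forall j\}\,x_1^{a_1}\cdots x_n^{a_n}$.
\end{thm}
\begin{proof}
If all $y_j$ are invertible, then $\g_y=\{(\eta,\,y_j\rho_j(\eta)y_j^{-1})\mid\eta\in\h\}\simeq\h$. Let $\rho_j^*\colon\gt{gl}(W_j)\to\h^*$ be the transpose of $\rho_j$ with respect to the trace form. For $f\in I$ and $\xi=(\xi_0,\xi_1,\dots,\xi_n)\in\g^*$, put
\[
\tilde f(\xi,y)=f\Bigl(\xi_0+\sum_j\rho_j^*(y_j^{-1}\xi_jy_j)\Bigr).
\]
This is a $G$-invariant rational function satisfying \eqref{eq:def}.

The algebra $\cZ$ is graded by the degrees in $y_1,\dots,y_n$. Because of the centre of $\SL(W_j)$, the degree in $y_j$ is a multiple of $\dim W_j$, say $a_j\dim W_j$. A multi-homogeneous element of $\cZ$ is determined by its restriction to $y=(1,\dots,1)$. Hence it equals $x_1^{a_1}\cdots x_n^{a_n}\tilde f$ for some $f\in I$. It remains to show that $\tilde f$ has a pole of order $\deg_{M_j}f$ along $x_j=0$.

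Near a general point of this divisor, use the smooth parametrisation
\[
y_j=g\,\mathrm{diag}(\epsilon,1,\dots,1)\,g',\qquad g,g'\in\GL(W_j).
\]
Then $y_j^{-1}\xi_jy_j=\epsilon^{-1}w\otimes\phi+(\text{regular terms})$. Here $w$ spans the kernel of $y_j$ at $\epsilon=0$, and $\phi$ runs over the annihilator of $w$ as $\xi_j$ varies. Absorbing all regular terms in $\xi_0$ is an invertible change of variables. After it, $\tilde f=f(\zeta+\epsilon^{-1}\mu)$ with $\zeta\in\h^*$ and $\mu=\rho_j^*(w\otimes\phi)\in M_j$ generic, as required.
\end{proof}

The next statement is Theorem~\ref{thm:main}{\sf(i)}.

\begin{thm}\label{thm:counter}
Let $H=\Spin_8$, $W_1=\bo8$, and $W_2=\bo8'$. For each $n\ge0$, the algebra $\cZ$ has an indecomposable element of degree $2n(n+1)$ in $\g$ and degree $8(n^2+(n+1)^2)$ in $V$. In particular, $\cZ$ is not finitely generated.
\end{thm}
\begin{proof}
Here $I=\bbk[z_1,\dots,z_4]^W$, where $W$ acts by permutations and even sign changes. The cone $M_1$ consists of the bivectors $w\wedge w'$ with $w\perp w'$, and a generic one is conjugate to a point of $\ah_1=\bbk(1,0,0,0)$. By triality, $M_2$ corresponds to $\ah_2=\bbk(1,1,1,1)$. By Lemma~\ref{lm:deg} and Theorem~\ref{thm:det}, $\cZ\simeq\cR:=\cR(\ah_1,\ah_2)$.

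The component of $\cR$ of degree $(d,a_1,a_2)$ consists of the elements $fx_1^{a_1}x_2^{a_2}$, where $f\in I$ is homogeneous of degree $d$, has degree at most $a_1$ in each $z_i$, and has multiplicity at least $d-a_2$ at $(1,1,1,1)$. For such an element, set
\[
f^*=(z_1z_2z_3z_4)^{a_1}f(z_1^{-1},\dots,z_4^{-1}).
\]
This is a $W$-invariant polynomial of degree $4a_1-d$. It has degree at most $a_1$ in each $z_i$, and the same multiplicity at $(1,1,1,1)$ as $f$. Therefore
\[
\sigma(fx_1^{a_1}x_2^{a_2})=f^*x_1^{a_1}x_2^{a_2+4a_1-2d}
\]
lies in $\cR$. Clearly, $\sigma$ is an involutive automorphism of the algebra $\cR$.

The reflection in the vector $(1,-1,-1,-1)$ lies in $W(\GR F4)$, so it normalises $W$. It exchanges $\ah_1$ and $\ah_2$. Thus it gives an automorphism $\tau$ of $\cR$ exchanging $x_1$ and $x_2$. The product $\theta=\tau\sigma$ acts on degrees by
\[
(d,a_1,a_2)\mapsto(4a_1-d,\ a_2+4a_1-2d,\ a_1).
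\]
In particular, $\theta$ preserves the ideal $\cR_+$ spanned by the components of non-zero degree. The element $x_1$ has degree $(0,1,0)$, so $x_1\notin\cR_+^2$. Hence $\theta^n(x_1)\notin\cR_+^2$. By induction, $\theta^n(x_1)$ has degree $(2n(n+1),(n+1)^2,n^2)$.
\end{proof}

\begin{cl}\label{cl:cox}
Let $\ah_1,\dots,\ah_n\subset\bbk^r$ be distinct non-zero subspaces of codimension at least two, defined over $\mathbb Q$. Let $Y$ be a smooth iterated blow-up of $\mathbb P^{r-1}$ whose exceptional divisors correspond to the orders of vanishing along the $\mathbb P(\ah_j)$. Then the Cox ring of $Y$ is isomorphic to $\cZ(\g\ltimes V)$ for some reductive $\g$ and some $V$.
\end{cl}
\begin{proof}
Let $H$ be a torus with $\h^*=\bbk^r$. Choose characters $\chi_1,\chi_2,\dots$ spanning $\ah_j$, and let $W_j$ have the weights $0,\pm\chi_1,\pm\chi_2,\dots$. Then $M_j=\ah_j$, so $\cZ\simeq\cR(\ah_1,\dots,\ah_n)$. Its component of degree $(d,a_1,\dots,a_n)$ is the space of forms of degree $d$ with multiplicity at least $d-a_j$ along each $\ah_j$. These are exactly the components of the Cox ring.
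\end{proof}

By Kapranov's construction~\cite{Ka}, this applies to $\overline M_{0,n}$. Its Cox ring is not finitely generated for $n\ge10$ \cite{CT,HKL}.

\begin{ex}[Euclidean motions]\label{ex:motion}
Let $\gt q=\gt{gl}_2\ltimes(\bo2+\bo2^*)$, a $\Z_2$-contraction of $\gt{sl}_3$. Write the points of $\gt q^*$ as $(\xi,v,u)$, with $v$ a column and $u$ a row. The functions $x=uv$ and $y=x\tr\xi-u\xi v$ are $\gt q$-invariant. They separate the orbits of $\SL_2\ltimes\exp(\bo2+\bo2^*)$ on $\{x\ne0\}$, and $y$ is non-constant on the irreducible divisor $\{x=0\}$. Hence $\bbk[\gt q^*]^{[\gt q,\gt q]}=\bbk[x,y]$. Adding the scalar matrix $t$ to $\xi$ changes $y$ into $y+tx$.

Let $L\subset\bbk^9$ be the space of linear relations among the nine vectors $(i,j,1)$ with $i,j\in\{-1,0,1\}$. Define an ideal $\es\subset\gt q^{\oplus9}$ by the equations $\sum t_i\tr\eta_i=0$, $t\in L$, where $\eta_i\in\gt{gl}_2$. Then $\es^*=(\gt q^*)^{\oplus9}/L$, so
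\[
\cZ(\es)=\bbk[x_1,y_1,\dots,x_9,y_9]^L,\qquad y_i\mapsto y_i+t_ix_i .
\]
This ring is not finitely generated \cite[Section~5]{To}. For $\bbk=\mathbb C$, $\es$ is the complexified Lie algebra of a group $K\ltimes\mathbb R^{36}$ with $K\subset\mathrm U(2)^9$ compact.
\end{ex}

\section{On the behaviour of invariants along a divisor}\label{sect:div}

\noindent
From now on, a generic isotropy group $H$ for $(G,X)$ is reductive and acts on $\h$ by inner automorphisms. This holds for all items in the tables. We keep the notation $I=\bbk[\h^*]^H$.

\subsection{Arcs}
Let $\BK\supset\bbk$ be an algebraically closed field with a valuation $\nu\colon\BK^\times\to\mathbb Q$ that is trivial on $\bbk$, and let $\cO$ be the valuation ring. A bar denotes reduction modulo the maximal ideal. An integral vector is {\it primitive} if its reduction is non-zero. We use Hensel's lemma in the following form: if $Y\subset X$ and $G\times Y\to X$ is smooth at $(1,y)$, then a point of $X(\cO)$ with reduction in $G{\cdot}y$ is $G(\cO)$-conjugate to a point of $Y(\cO)$ with reduction $y$.

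An {\it arc} is a point $\gamma\in X(\cO)$ with $\g_\gamma\simeq\BK\otimes\h$, and $\bar\gamma$ is its {\it centre}. Fix such an isomorphism, and let $\Lambda_\gamma\subset\BK\otimes\h^*$ be the image of $\g^*(\cO)$ under restriction to $\g_\gamma$. Set
\[
I_\gamma=\{f\in\BK\otimes I\mid f(\Lambda_\gamma)\subset\cO\}.
\]
Up to automorphisms of $\h$, this ring depends only on the $G(\cO)$-orbit of $\gamma$. If $\bar\gamma$ lies in a suitable dense open subset of $X$, then $I_\gamma=\cO\otimes I$.

For a subspace $\ah\subset\te^*$ and non-zero $r\in\BK$, $x\in\cO$, let $I(\ah;r,x)$ be the $\cO$-span of the elements $r^{\deg f}x^{\deg_\ah f}f$ with $f\in I$ homogeneous. It suffices to let $f$ run over a homogeneous basis adapted to the filtration by $\deg_\ah$. We say that $\gamma$ has {\it type} $\ah$ if $I_\gamma=I(\ah;r,x)$ for some $r,x$. It has {\it trivial type} if one can take $x=1$; then it has type $\ah$ for every $\ah$.

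Let $\gt m\subset\h^*$ be a subspace with $\overline{H{\cdot}\gt m}=\overline{H{\cdot}\ah}$. For an adapted basis, the components of top degree along $\gt m$ are linearly independent, by Lemma~\ref{lm:deg}. Hence
\begin{equation}\label{eq:lattice}
\Lambda_\gamma=\h^*(\cO)+x^{-1}\gt m(\cO)\quad\Longrightarrow\quad I_\gamma=I(\ah;1,x).
\end{equation}
This applies to a symmetric decomposition $\h=\gt k\oplus\gt m$ with Cartan subspace $\ah$.

Arcs determine $\cZ$ as follows. Put $K=\bbk(X)^G$, and let $\cZ_K$ be the algebra of $G$-invariant elements of $\bbk(X)[\g^*]$ satisfying \eqref{eq:def}. Let $\BK$ be an algebraic closure of $\bbk(X)$ and $\gamma$ the generic point of $X$. Identify $\g_\gamma$ with $\BK\otimes\h$ by an element of $G(\BK)$. Over a suitable finite Galois extension $L$ of $K$, the generic fibre of the rational quotient of $X$ has a dense orbit $G/H$. Therefore $L\otimes_K\cZ_K=L\otimes I$.

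The polar divisor of $f\in\cZ_K$ is $G$-stable. Let $D\subset X$ be a $G$-stable prime divisor, and extend its valuation to $\BK$. Then $\gamma$ is an arc centred at the generic point of $D$, and $f$ has no pole along $D$ if and only if $f\in I_\gamma$. Thus
\begin{equation}\label{eq:global}
\cZ=\cZ_K\cap\bigcap_\nu I_{\gamma,\nu},
\end{equation}
where $\nu$ runs over all extensions of the valuations of all such $D$.

\subsection{Some pairs of rank one}

\begin{lm}\label{lm:basic}
Let $\gamma$ be an arc.
\begin{itemize}
\item[\sf(a)] For $(\SO_{m+1},\bbk^{m+1})$ with quadratic form $q$ and $\gamma$ primitive, $I_\gamma=I(\bbk\varepsilon_1;1,\sqrt{q(\gamma)})$.
\item[\sf(b)] Let $G=\GL_{m+1}$ or $\SL_{m+1}$, and let $\gamma=(v,u)$ consist of a primitive vector and a primitive covector. Put $x=uv$, and let $e_i$ be the elementary symmetric functions of the eigenvalues on $\gt{gl}_m$. Then $I_\gamma=\cO[xe_1,\dots,xe_m]$ for $\GL_{m+1}$, and $I_\gamma=I(\bbk\varpi_1;1,x)$ for $\SL_{m+1}$.
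\item[\sf(c)] For $(\GR G2,\bo7)$, a primitive $\gamma$ has trivial type.
\item[\sf(d)] For $(\Spin_{12},\bo{32})$ and $(\GR E7,\bo{56})$, let $F$ be the basic quartic invariant. If $\bar\gamma$ lies in a suitable big open subset, then $\Lambda_\gamma=\h^*(\cO)+F(\gamma)^{-1/2}\gt m(\cO)$. Here $\h=\gt k\oplus\gt m$ is the symmetric decomposition with $(\h,\gt k)=(\gt{sl}_6,\gt{sp}_6)$ or $(\gt e_6,\gt f_4)$, respectively.
\end{itemize}
\end{lm}
\begin{proof}
{\sf(a)} We may assume that $\gamma=e+\epsilon e'$ for a hyperbolic pair $e,e'$. The stabiliser is the sum of $\gt{so}_{m-1}$ and $\bbk^{m-1}\wedge(e-\epsilon e')$. The vector $e-\epsilon e'$ is primitive and has norm $-q(\gamma)$. So \eqref{eq:lattice} applies to the symmetric pair $(\gt{so}_m,\gt{so}_{m-1})$ with $x=\sqrt{q(\gamma)}$.

{\sf(b)} The restriction of $\xi\in\gt{gl}_{m+1}$ to $\gt{gl}_m$ has the characteristic polynomial $Q(z)/x$, where $Q(z)=u\adj(z-\xi)v$. If $\xi$ is integral, then so is $Q$, and its leading coefficient is $x$. Every primitive polynomial of degree $m$ with this leading coefficient occurs. Indeed, primitive pairs with a given $uv$ form one $\GL_{m+1}(\cO)$-orbit. So we may take for $\xi$ a nilpotent Jordan block, for $v$ its standard cyclic vector, and for $u$ the row of coefficients. This proves the first assertion, and the second follows by Example~\ref{ex:sl}.

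{\sf(c)} By \cite{PY1}, $\cZ=\bbk[q,H_2,H_3]$ with $\deg_\g H_d=d$, and the ``codim--2'' property holds. Hence $\deg q+\deg_VH_2+\deg_VH_3=7$ \cite[Remark~2.4]{PY1}. The $\SL_3$-module $\g/\h$ carries only one invariant quadratic form up to a scalar. So a suitable combination of $q(v)(\xi,\xi)$ and $q(\xi v)$ satisfies \eqref{eq:def}, and $\deg_VH_2=2$. Thus $\deg_VH_3=3$, and $H_d(\cdot,\gamma)=q(\gamma)^{d/2}h_d$, where $h_2,h_3$ generate $I$.

The non-zero isotropic vectors form one orbit, and $\cZ/q\cZ$ embeds into the functions on $\g^*\times\{q=0\}$. Therefore the reductions of $H_2(\cdot,\gamma)$ and $H_3(\cdot,\gamma)$ are algebraically independent, and $I_\gamma=I(0;\sqrt{q(\gamma)},1)$.

{\sf(d)} Under $\gt k\oplus\gt{sl}_2\subset\g$, one has
\[
\g=\gt k\oplus\gt{sl}_2\oplus(\gt m\otimes\gt{sl}_2),\qquad X=S^3\bbk^2\oplus(\gt m\otimes\bbk^2).
\]
On the binary cubics, $F$ is proportional to the discriminant. By equivariance, the action of $\gt m\otimes\gt{sl}_2$ on a cubic $\psi$ is given by the second transvectant with $\psi$. If $\psi$ is not a cube, then this map is onto $\gt m\otimes\bbk^2$, and its kernel is $\gt m\otimes\mu$, where $\mu\in\gt{sl}_2$ is the Hessian of $\psi$. So $G\times S^3\bbk^2\to X$ is smooth at such cubics. Their $G$-saturation is open, contains $\{F\ne0\}$, and meets the irreducible divisor $\{F=0\}$; hence it is big.

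We may therefore assume that $\gamma=\psi$ and $\mu$ is primitive. Then $\g_\gamma=\gt k\oplus(\gt m\otimes\mu)$, and $\mu^2=\delta^2$ is a non-zero constant multiple of $F(\gamma)$. An isomorphism with $\BK\otimes\h$ is given by $a+b\otimes\mu\mapsto a+\delta b$.
\end{proof}

\subsection{Symmetric pairs}\label{subs:sym}
Let $\g\oplus X$ be a symmetric decomposition of a semisimple Lie algebra, $\gt c\subset X$ a Cartan subspace, and $W_{\gt c}$ the little Weyl group. By~\cite{KR}, $\bbk[X]$ is free over $A=\bbk[\gt c]^{W_{\gt c}}$, and the regular elements are dense in each fibre of the quotient map. So a big open subset of $X$ is formed by the regular $y$ whose semisimple part $y_s$ is conjugate to a point of $\gt c$ lying on at most one root hyperplane.

For such a $y$, let $\gt z_0\oplus\gt z_1$ be the centraliser of $y_s$. The map $G\times\gt z_1\to X$ is smooth at $(1,y)$. Hence an arc centred at $y$ is conjugate to an arc in $\gt z_1$, whose stabiliser lies in $\gt z_0$. Thus $I_\gamma$ can be computed in $(\gt z_0,\gt z_1)$. We need the following standard data \cite[Ch.\,X]{He}, where trivial summands of $\gt z_1$ are ignored.
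\begin{itemize}
\item For items 12, 13, 14, the restricted root systems are $\GR A2$, $\GR C3$, $\GR F4$. A root of multiplicity $8$ gives $(\gt{so}_9,\bo9)$. A root of multiplicity $1$ gives $\gt z_0=\h\oplus\gt{so}_2$, and then $I_\gamma=\cO\otimes I$.
\item For item 18, the root system is $\GR{BC}2$. The roots $\lambda_1\pm\lambda_2$ give $(\gt{so}_7\oplus\bbk,\bo7)$, where $\bbk$ is the centre of $\h$. The roots $\lambda_1,\lambda_2$ give $(\gt{gl}_5,\bo5+\bo5^*)$.
\end{itemize}

\section{The orthogonal algebras}\label{sect:so}

\noindent
Suppose that $\h=\gt{sl}_m$ with $m\ge3$. Call $(G,X)$ {\it admissible} if every arc centred in some big open subset of $X$ has type $\bbk\varpi_1$ or, when $m=4$, type $\bbk\varpi_2$.

\begin{prop}\label{prop:adm}
If $G$ is semisimple and $(G,X)$ is admissible, then $\cZ$ is finitely generated.
\end{prop}
\begin{proof}
Put $\ah_1=\bbk\varpi_1$. Put $\ah_2=\bbk\varpi_2$ if $m=4$, and $\ah_2=0$ otherwise. Automorphisms of $\h$ act on the component $I_d$ by $(\pm1)^d$, so they preserve all the rings $I(\ah_j;r,x)$.

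As $G$ is semisimple, $A$ is factorial, $K$ is its field of fractions, and the $G$-stable prime divisors correspond to the primes $p\in A$. For each $p$ and all $\nu$ over it, $I_{\gamma,\nu}=I(\ah_j;p^\alpha,p^\beta)$. Here $j$ and the rational numbers $\alpha$ and $\beta\ge0$ depend only on $p$, and $\alpha=\beta=0$ for almost all $p$. Let $r$ be the product of all $p^\alpha$, and $x_j$ the product of the $p^\beta$ with a given $j$. Enlarge $L$ so that it contains $r,x_1,x_2$, and let $B$ be the integral closure of $A$ in $L$.

Any two filtrations of a finite-dimensional space have a common adapted basis. Choose a homogeneous basis $\{f_i\}$ of $I$ adapted to both $\deg_{\ah_1}$ and $\deg_{\ah_2}$. Since $B$ is normal,
\[
\tilde\cZ:=(L\otimes I)\cap\bigcap_\nu I_{\gamma,\nu}=\bigoplus_iB\,r^{\deg f_i}x_1^{\deg_{\ah_1}f_i}x_2^{\deg_{\ah_2}f_i}f_i .
\]
This is a quotient of $B\otimes\cR(\ah_1,\ah_2)$, so it is finitely generated by Example~\ref{ex:sl}. By \eqref{eq:global}, $\cZ$ is the ring of invariants of $\mathrm{Gal}(L/K)$ in $\tilde\cZ$.
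\end{proof}

\begin{lm}\label{lm:red}
Let $X=X_1\oplus X_2$, and let the generic isotropy group $H_i$ for $X_i$ be reductive. If $(H_1,X_2)$ is admissible, then the condition of admissibility holds on a big open subset of $X_1^\circ\times X_2$, for some dense open $X_1^\circ\subset X_1$. If both $(H_1,X_2)$ and $(H_2,X_1)$ are admissible, then so is $(G,X)$.
\end{lm}
\begin{proof}
Choose a dense open $Y\subset X_1^{H_1}$ on which the isotropy group is $H_1$ and $G\times Y\to X_1$ is smooth. Put $X_1^\circ=G{\cdot}Y$. If $X_2'\subset X_2$ is big and open, then $G{\cdot}(Y\times X_2')$ is big and open in $X_1^\circ\times X_2$. An arc centred there is conjugate to $\gamma=(y,\gamma_2)$ with $y\in Y(\cO)$ and $\bar\gamma_2\in X_2'$. Then $\g_\gamma=(\h_1)_{\gamma_2}$, and $\g^*(\cO)\to\h_1^*(\cO)$ is onto. Hence $I_\gamma=I_{\gamma_2}$. The last assertion follows because $(X_1^\circ\times X_2)\cup(X_1\times X_2^\circ)$ is big.
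\end{proof}

\begin{thm}[{\bf Items 1--11}]\label{thm:spin}
All pairs in Table~\ref{table1} are admissible. Hence their algebras of symmetric invariants are finitely generated.
\end{thm}
\begin{proof}
By Lemma~\ref{lm:basic}, the pairs $(\GR G2,\bo7)$ and $(\SL_n,\bo n+\bo n^*)$ are admissible. By Lemma~\ref{lm:red}, so are $(\Spin_7,2{\cdot}\bo8)$ and, inductively, $(\SL_n,k(\bo n+\bo n^*))$ for $n-k\ge3$.

For item 8, the stabiliser of an arc is the derived algebra of its stabiliser for item 18. By Section~\ref{subs:sym}, $I_\gamma$ is computed in $(\gt{so}_7,\bo7)$ or in $(\gt{sl}_5,\bo5+\bo5^*)$. These give the types $\bbk\varpi_2$ and $\bbk\varpi_1$. Now items 1--7, 9, and 10 follow successively from Lemma~\ref{lm:red} and the last two columns of Table~\ref{table1}.

It remains to treat item 11. Over $\{F\ne0\}\subset\bo{32}$, we reduce to $(\SL_6,\bo6+\bo6^*)$. We claim that an arc centred at a general point of the divisor $\{F=0\}$ has trivial type.

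Keep the notation of the proof of Lemma~\ref{lm:basic}{\sf(d)}; now $\nu(\delta)>0$. We have $\bo{12}=\bbk^6\otimes\bbk^2$, where $\bbk^6$ carries a symplectic form $\omega$, and $\gt m$ consists of the traceless self-adjoint operators. In a suitable integral basis of $\bbk^2$, $\mu$ acts by $(v_1,v_2)\mapsto(\delta^2v_2,v_1)$. Let $(v_1,v_2)$ be the vector component of the arc. Its norm is proportional to $\omega(v_1,v_2)$, which we may assume to be a unit.

The element $a+b\otimes\mu$ acts on $v_\pm=v_1\pm\delta v_2$ as $a\pm\delta b$. So $\g_\gamma$ is the stabiliser in $\gt{sl}_6$ of the vector $v_+$ and the covector $\omega(v_-,\cdot)$. The integral points of $\g^*$ restrict to $\gt{sl}_6$ as $\xi_0+\delta^{-1}\xi_1$, with arbitrary $\xi_0\in\gt{sp}_6(\cO)$ and $\xi_1\in\gt m(\cO)$. Restrict further to $\gt{sl}_5$ and multiply the eigenvalues by $\delta$. Up to a common shift, we get the roots of
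\[
Q(z)=\delta^{-1}\omega\bigl(v_-,\adj(z-\xi_1-\delta\xi_0)v_+\bigr).
\]
Since $\omega(v,Rv)=0$ for a self-adjoint $R$, the quintic $Q$ is integral. Its leading coefficient is the unit $2\omega(v_1,v_2)$.

Write $\det(z-\xi_1)=\pi(z)^2$ and $R=(z-\xi_1)^{-1}$. The reduction of $Q$ is that of
\[
2\pi^2\omega(v_1,Rv_2)+\omega(\pi Rv_1,\xi_0\,\pi Rv_1).
\]
For a general $\xi_1$, the vector $\pi Rv_1$ is a quadratic polynomial in $z$ with linearly independent coefficients. As $\omega(\cdot,\xi_0\,\cdot)$ is an arbitrary quadratic form, the second summand is an arbitrary quartic. So $\bar Q$ runs over all quintics with the given leading coefficient. This means that $I_\gamma=I(0;\delta,1)$.
\end{proof}

\section{The exceptional cases}\label{sect:exc}

\subsection{Generic stabiliser $\gt{so}_8$}
Let $e_i$ be the elementary symmetric functions of $z_1^2,\dots,z_4^2$. Put
\[
\Delta_1=z_1z_2z_3z_4,\qquad\Delta_{2,3}=-\tfrac12\Delta_1\mp\tfrac1{16}(e_1^2-4e_2),\qquad c=e_3-\tfrac16e_1e_2+\tfrac5{216}e_1^3 .
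\]
Then $\Delta_1+\Delta_2+\Delta_3=0$ and $I=\bbk[e_1,\Delta_1,\Delta_2,c]$. The group $S_3$ of outer automorphisms fixes $e_1$ and $c$. A transposition permutes the $\Delta_i$ and changes their signs. Up to a sign, $\Delta_i$ is the Pfaffian of the $i$-th $8$-dimensional representation. Let $\ah_i$ be the line spanned by a weight of that representation. The leading terms in $z_1$ of $e_1,e_2,e_3,\Delta_1$ are algebraically independent, so
\begin{equation}\label{eq:so8}
I(\ah_1;1,x)=\cO[x^2e_1,\,x^2e_2,\,x^2e_3,\,x\Delta_1].
\end{equation}

Let $U=\mathbb G_a^2$ act by translations on the polynomials $P(u,v)$ of degree three with a fixed leading form $\chi$. If $\chi$ has coefficients in a ring $B$, then $B[P]$ denotes the polynomial ring over $B$ in the six remaining coefficients of $P$.

Suppose that $\chi=\ell_1\ell_2\ell_3$ over a field $L$, with non-proportional linear forms $\ell_i$. For $(i,j,k)$ a cyclic permutation of $(1,2,3)$, put $x_i=\det(\ell_j,\ell_k)$ and $m_i=x_i\ell_i$. Put also $D=x_1x_2x_3$. Then $\sum m_i=0$. The partial derivatives of $\chi$ and $\sum m_i^2$ form a basis of the quadratic forms. Hence each $P$ has a unique translate of the form
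\begin{equation}\label{eq:P}
\chi+\tfrac16e_1\sum m_i^2-\tfrac43D\sum\Delta_i(m_j-m_k)+2D^2c .
\end{equation}
This defines an isomorphism $L[P]^U\simeq L\otimes I$. The expression \eqref{eq:P} is unchanged if the $\ell_i$ are rescaled with product $1$. It is also unchanged if $S_3$ simultaneously permutes the $\ell_i$ and acts on $I$.

\begin{lm}\label{lm:cubic}
If the $\ell_i$ are primitive and $x_2,x_3$ are units of $\cO$, then this isomorphism takes $\cO[P]^U$ onto $I(\ah_1;1,x_1)$.
\end{lm}
\begin{proof}
The forms $u'=\ell_1/2$ and $v'=(m_2-m_3)/2$ are integral coordinates on the plane. A direct substitution shows that \eqref{eq:P} is a translate of
\[
\frac2{x_2x_3}\Bigl(x_1^2u'^3-u'v'^2+Dx_1e_1u'^2+D^2e_2u'-\frac{2D^2}{x_1}\Delta_1v'+\frac{D^3}{x_1}e_3\Bigr).
\]
For any $P$ with this leading form, the terms $u'v'$ and $v'^2$ are removed by a unique translation, whose parameters lie in $\cO[P]$. So $\cO[P]^U$ is generated by the four remaining lower coefficients. Up to units, these are the generators in \eqref{eq:so8}.
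\end{proof}

\begin{thm}[{\bf Items 12--17}]\label{thm:D4}
In these cases, $\cZ\simeq A[P]^U$ for a suitable binary cubic $\chi$ over $A$. This algebra is as stated in Table~\ref{table2}, and it is finitely generated.
\end{thm}
\begin{proof}
{\sf Items 12--14.} Each root space of multiplicity $8$ carries one of the three $8$-dimensional $\h$-modules. Let $x_i\in\bbk[\gt c]$ be the product of the positive roots carrying the $i$-th one. After multiplication by suitable constants, $x_1+x_2+x_3=0$, so $x_i=\lambda_j-\lambda_k$ with $\sum\lambda_i=0$. Explicitly, for $\GR A2$ the $\lambda_i$ are the usual coordinates on $\gt c$. For $\GR C3$ they are the squares of the coordinates minus their mean. For $\GR F4$, the $x_i$ are the polynomials $\Delta_i$ in the coordinates of $\gt c$.

A reflection in a root dividing $x_i$ exchanges $\lambda_j$ and $\lambda_k$, and acts on $I$ as the transposition $(jk)$. A reflection in a root of multiplicity $1$ acts trivially on the $\lambda_i$ and on $I$. Put
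\[
\chi=\prod(u-\lambda_iv)=u^3+suv^2+tv^3 .
\]
Then $A$ is a polynomial ring over $\bbk[s,t]$ in $0$, $1$, $2$ variables, respectively. By the equivariance of \eqref{eq:P},
\[
\cZ_K=(\bbk(\gt c)\otimes I)^{W_{\gt c}}\simeq K[P]^U .
\]
Along a divisor, at most one $x_i$ is not a unit. By Section~\ref{subs:sym} and Lemma~\ref{lm:basic}{\sf(a)}, $I_\gamma=I(\ah_i;1,x_i)$ for this $i$. By Lemma~\ref{lm:cubic}, $I_\gamma=\cO[P]^U$. Now \eqref{eq:global} gives $\cZ\simeq A[P]^U$.

A translation in $u$ brings $P$ to the form $u^3+P_2(v)u+P_3(v)$, where $P_2$ and $P_3$ have the leading terms $sv^2$ and $tv^3$. Hence $\bbk[s,t][P]^U=\Cov(2,3)$. As $A$ is flat over $\bbk[s,t]$, we get $\cZ\simeq\Cov(2,3)\otimes_{\bbk[s,t]}A$.

{\sf Items 15, 16.} The group $G$ is normal in the group of item 13 or 14, and has the same generic stabiliser. Therefore $\cZ_K\simeq K[P]^U$ with the same $\chi$, and the rings $I_\gamma$ are the same. The algebra $A$ is a direct summand of $\bbk[X]$, so it is flat over $\bbk[s,t]$. We conclude as above.

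{\sf Item 17.} Regard $\bo{27}$ as the exceptional Jordan algebra, and put $\chi=\det(ua+vb)$ for $(a,b)\in X$. A generic pair is conjugate to a pair of diagonal matrices, and then $\ell_i=a_iu+b_iv$. The normaliser of $H$ acts on such pairs by rescaling the $\ell_i$ with product $1$ and permuting them. Thus $A$ is freely generated by the four coefficients of $\chi$, and $\cZ_K\simeq K[P]^U$.

Along any divisor, $\det a$ or $\det b$ is a unit, say $\det a$. Then we may assume that $a$ is a unit multiple of the identity, which reduces the computation of $I_\gamma$ to item 12. Hence $I_\gamma=\cO[P]^U$ and $\cZ\simeq A[P]^U$. Here $A[P]$ is the coordinate ring of the space of ternary cubics, and $U$ is the unipotent radical of a parabolic subgroup of $\SL_3$. So $\cZ$ is finitely generated by~\cite{HM}.
\end{proof}

\subsection{The two remaining cases}

\begin{thm}[{\bf Item 18}]\label{thm:EIII}
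For the $\Z_2$-contraction related to $(\gt e_6,\gt{so}_{10}\oplus\bbk)$, one has $\cZ\simeq\Cov(1,1,2)$.
\end{thm}
\begin{proof}
Put $p_i=\lambda_i^2$, $p_0=p_1-p_2$, $s=p_1+p_2$, and $t=p_1p_2$. Then $A=\bbk[s,t]$. Write $I=\bbk[\eta,h_2,h_3,h_4]$, where $\eta$ is the central coordinate and
\[
\prod_{i=1}^4(z-z_i)=z^4+h_2z^2+h_3z+h_4 .
\]
The reflections in $\lambda_1,\lambda_2$ act trivially on $I$. The reflection in $\lambda_1-\lambda_2$ fixes $\eta$ and changes the signs of the $z_i$. We use Section~\ref{subs:sym} and Lemma~\ref{lm:basic}, and normalise $\eta$ suitably. Then $I_\gamma$ has the following generators over $\cO$:
\begin{itemize}
\item along $p_1=0$, the coefficients of $p_1\prod(z-z_i+\eta)$;
\item along $p_2=0$, the coefficients of $p_2\prod(z-z_i-\eta)$;
\item along any other divisor, $\eta,\ p_0^2h_2,\ p_0h_3,\ p_0^2(h_2^2-4h_4)$.
\end{itemize}
For the last line, note that $h_2,\,h_2^2-4h_4,\,h_3$ are proportional to the coefficients $e_1,e_2$ and the Pfaffian of $\gt{so}_6$.

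Consider the polynomials $a=sv+a_0$, $b=tv^2+b_1v+b_0$, and $m=m_1v+m_0$. The translation invariants in $A[a_0,b_0,b_1,m_0,m_1]$ form $\Cov(1,1,2)$. Put $\mathsf a=a_0-z^2$ and $\mathsf b=b_1-2zm_1$. Up to a constant, the discriminant of the conic $u^2+(a-z^2)u+(b-2zm)$ in the $(u,v)$-plane is
\[
Q(z)=t\,\mathsf a^2-s\,\mathsf a\mathsf b+\mathsf b^2+p_0^2(b_0-2zm_0).
\]
Hence the coefficients of $Q$ are translation-invariant. Translating so that $a_0=0$, we get
\begin{equation}\label{eq:Q}
Q=tz^4-2sm_1z^3+(sb_1+4m_1^2)z^2-(4b_1m_1+2p_0^2m_0)z+(b_1^2+p_0^2b_0).
\end{equation}
So the four lower coefficients of $Q$ freely generate the translation invariants whenever $s$ and $p_0$ are invertible. Consequently, the $W_{\gt c}$-invariant equation
\[
Q(z)=t\prod_i(z-p_0z_i-s\eta)
\]
identifies $K\otimes_A\Cov(1,1,2)$ with $\cZ_K$. It gives $m_1=2t\eta$. By \eqref{eq:global}, it remains to compare the two rings over $\cO$.

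Along $p_1=0$, both $s$ and $p_0$ are units, so the translation invariants are generated by the coefficients of $Q$. The roots of $Q$ are $p_0(z_i-\eta)+2p_1\eta$, and $p_1\eta$ belongs to both rings. Hence the rings coincide. Along $p_2=0$, the roots are $p_0(z_i+\eta)+2p_2\eta$, and the same argument applies.

Along any other divisor, $t$ is a unit, and we translate so that $b_1=0$. With $z'=z-s\eta$, we have
\[
Q/t=(z'^2+n_2)^2+p_0^2(-4\eta^2z'^2+n_1z'+n_0).
\]
Here $(\eta,n_2,n_1,n_0)$ is obtained from $(m_1,a_0,m_0,b_0)$ by an invertible triangular substitution over $\cO$. Comparing coefficients gives
\[
p_0^2h_2=2n_2-4p_0^2\eta^2,\qquad p_0h_3=n_1,\qquad p_0^2(h_4-\tfrac14h_2^2)=n_0+4\eta^2n_2-4p_0^2\eta^4 .
\]
So the rings coincide here as well.
\end{proof}

\begin{thm}[{\bf Item 19}]\label{thm:E7}
For $\es=\gt e_7\ltimes\bo{56}$, one has $\cZ\simeq\Cov(2,4)$.
\end{thm}
\begin{proof}
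Here $A=\bbk[F]$. Put $x=\sqrt F$, and let $\ah\subset\te^*$ be a Cartan subspace for $(\gt e_6,\gt f_4)$; it is the fixed plane of $W(\GR D4)$. The change of sign of $x$ acts on $\h$ by an outer involution, and hence on $I_d$ by $(-1)^d$. By Lemma~\ref{lm:basic}{\sf(d)}, \eqref{eq:lattice}, and \eqref{eq:global}, $\cZ$ is spanned by the elements
\begin{equation}\label{eq:E7}
x^af,\qquad f\in I_d,\quad a\ge\deg_\ah f,\quad a\equiv d\pmod 2 .
\end{equation}

To compute $\deg_\ah$, we may take $\bbk=\mathbb C$. By the Brieskorn--Slodowy theorem \cite[8.7]{Sl}, $\te^*/W$ is the base of the semiuniversal deformation $w^2=Q(u,v)$ of the singularity $\GR E6$. Here
\[
Q=u^3+P_2(v)u+P_4(v),\qquad P_2=s(v-\alpha_1)(v-\alpha_2),\qquad P_4=\prod_{j=1}^4(v-\beta_j),
\]
taken modulo translations of $v$. The element $s\in I$ has degree $2$, and the roots have degree $3$. The reflection hyperplanes map onto the discriminant. The image $\Sigma$ of $\ah$ is the closure of the locus of fibres with a point of type $\GR D4$ \cite[6.5]{Sl}. So $\Sigma$ is the locus where the curve $Q=0$ has a triple point, that is, where $\alpha_1=\alpha_2=\beta_1=\beta_2=\beta_3$ for some numbering.

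Near a general point of $\Sigma$, we can normalise
\[
Q=u^3+suv^2+tv^3+v^4+a_1uv+a_0u+b_1v+b_0,
\]
and then $\Sigma$ is given by $a_1=a_0=b_1=b_0=0$. We claim that $\mult_\ah f$ is the order of $f$ in $a_1,a_0,b_1,b_0$, counted with the weights $2,4,4,6$.

Fix general values of $s,t$. The resulting slice is the base of a semiuniversal deformation of $\GR D4$. Its inverse image in $\te^*$ is a smooth germ transversal to $\ah$. This germ is the universal covering of the slice that is branched to order two along the discriminant. Thus the order of a function on it depends only on the deformation.

If the term $v^4$ is omitted, then the deformation is weighted homogeneous, with $u,v$ of weight $2$. In that case $a_1,a_0,b_1,b_0$ are basic invariants of $W(\GR D4)$, and the claim is clear. Now restore the term as $\tau v^4$, with $\tau$ of weight $-2$. By equivariant versality \cite[2.5]{Sl}, the new family is induced from the old one by a homogeneous formal substitution that is the identity at $\tau=0$. At $\tau=1$, this substitution adds only terms of higher weight. The claim follows.

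Up to non-zero factors, the initial forms of $a_1,a_0$ are the elementary symmetric functions of $\alpha_1,\alpha_2$. Those of $b_1,b_0$ are the second and the third elementary symmetric functions of $\beta_1,\beta_2,\beta_3$. Hence $\mult_\ah f$ is twice the order of vanishing of $f$ along $\alpha_1=\alpha_2=\beta_1=\beta_2=\beta_3$. In particular, the filtration is compatible with the grading by powers of $s$.

Let $f=s^kf'(\alpha,\beta)$, where $f'$ is homogeneous of degree $n$ and has degree $m_0$ in $\beta_4$. Then
\[
d=2k+3n,\qquad\mult_\ah f=2(n-m_0),\qquad\deg_\ah f=2k+n+2m_0 .
\]
So the elements \eqref{eq:E7} are the linear combinations of the $x^{2k+n+2m}f$ with $m\ge m_0$. Let $b$ be the leading coefficient of a general quartic with roots $\beta_j$. The products $b^mf$ with $m\ge m_0$ span $\Cov(2,4)$, and $x^{2k+n+2m}f\mapsto b^mf$ is the required isomorphism.
\end{proof}

Theorems~\ref{thm:counter}, \ref{thm:spin}, \ref{thm:D4}, \ref{thm:EIII}, and \ref{thm:E7} together prove Theorem~\ref{thm:main}.

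\begin{thebibliography}{TVV}

\bibitem[CT]{CT} A.-M.~Castravet and J.~Tevelev, $\overline M_{0,n}$ is not a Mori dream space, {\it Duke Math. J.} {\bf 164} (2015), 1641--1667.

\bibitem[Di]{Di} J.~Dixmier, {\it Enveloping algebras}, North-Holland, 1977.

\bibitem[Du]{Du} M.~Duflo, Op\'erateurs diff\'erentiels bi-invariants sur un groupe de Lie, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 10} (1977), 265--288.

\bibitem[El]{El} A.G.~Elashvili, Canonical form and stationary subalgebras of points of general position for simple linear Lie groups, {\it Funct. Anal. Appl.} {\bf 6} (1972), 44--53.

\bibitem[GY]{GY} J.H.~Grace and A.~Young, {\it The algebra of invariants}, Cambridge Univ. Press, 1903.

\bibitem[HKL]{HKL} J.~Hausen, S.~Keicher, and A.~Laface, On blowing up the weighted projective plane, {\it Math. Z.} {\bf 290} (2018), 1339--1358.

\bibitem[He]{He} S.~Helgason, {\it Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

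\bibitem[HM]{HM} G.~Hochschild and G.D.~Mostow, Unipotent groups in invariant theory, {\it Proc. Nat. Acad. Sci. USA} {\bf 70} (1973), 646--648.

\bibitem[Ka]{Ka} M.~Kapranov, Veronese curves and Grothendieck--Knudsen moduli space $\overline M_{0,n}$, {\it J. Algebraic Geom.} {\bf 2} (1993), 239--262.

\bibitem[KR]{KR} B.~Kostant and S.~Rallis, Orbits and representations associated with symmetric spaces, {\it Amer. J. Math.} {\bf 93} (1971), 753--809.

\bibitem[Mu]{Mu} S.~Mukai, Counterexample to Hilbert's fourteenth problem for the 3-dimensional additive group, RIMS preprint 1343, 2001.

\bibitem[Na]{Na} M.~Nagata, On the 14-th problem of Hilbert, {\it Amer. J. Math.} {\bf 81} (1959), 766--772.

\bibitem[P]{P} D.~Panyushev, On the coadjoint representation of $\Z_2$-contractions of reductive Lie algebras, {\it Adv. Math.} {\bf 213} (2007), 380--404.

\bibitem[PY1]{PY1} D.~Panyushev and O.~Yakimova, Symmetric invariants related to representations of exceptional simple groups, {\it Trans. Moscow Math. Soc.} {\bf 78} (2017), 161--170.

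\bibitem[PY2]{PY2} D.~Panyushev and O.~Yakimova, Semi-direct products involving $\mathrm{Sp}_{2n}$ or $\Spin_n$ with free algebras of symmetric invariants, in: {\it Representations and nilpotent orbits of Lie algebraic systems}, Progr. Math. {\bf 330}, Birkh\"auser, 2019, 441--470.

\bibitem[Ra]{Ra} M.~Ra\"is, L'indice des produits semi-directs $E\times_\rho\g$, {\it C. R. Acad. Sci. Paris S\'er. A} {\bf 287} (1978), 195--197.

\bibitem[Sl]{Sl} P.~Slodowy, {\it Simple singularities and simple algebraic groups}, Lecture Notes in Math. {\bf 815}, Springer, 1980.

\bibitem[Ta]{Ta} S.J.~Takiff, Rings of invariant polynomials for a class of Lie algebras, {\it Trans. Amer. Math. Soc.} {\bf 160} (1971), 249--262.

\bibitem[TVV]{TVV} D.~Testa, A.~V\'arilly-Alvarado, and M.~Velasco, Big rational surfaces, {\it Math. Ann.} {\bf 351} (2011), 95--107.

\bibitem[To]{To} B.~Totaro, Hilbert's 14th problem over finite fields and a conjecture on the cone of curves, {\it Compos. Math.} {\bf 144} (2008), 1176--1198.

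\bibitem[Y1]{Y1} O.~Yakimova, One-parameter contractions of Lie--Poisson brackets, {\it J. Eur. Math. Soc.} {\bf 16} (2014), 387--407.

\bibitem[Y2]{Y2} O.~Yakimova, Symmetric invariants of $\Z_2$-contractions and other semi-direct products, {\it Int. Math. Res. Not.} (2017), 1674--1716.

\bibitem[Y3]{Y3} O.~Yakimova, Some semi-direct products with free algebras of symmetric invariants, arXiv:1510.01093.

\end{thebibliography}
\end{document}
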